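\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[When is the Alexander polynomial combinatorial?]
{The degrees in which the Alexander polynomial of a plane curve is combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H50; Secondary: 14E20, 14N20, 32S55}
\keywords{plane curves; Alexander polynomials; pencils; Zariski pairs; conic-line arrangements}

\begin{abstract}
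We prove that the Alexander polynomial of reduced complex plane curves of degree $d$ is determined by their combinatorics if and only if $d$ is a prime number or $d\leq 4$. In prime degree we classify the curves with a non-trivial Alexander polynomial, with no assumption on their singularities. More generally, for $d$ prime to $6$, we show that a primitive $d$-th root of unity is a root of the Alexander polynomial exactly when the curve is a union of members of a pencil of an explicit form. In every composite degree $d\neq 4$ we construct a Zariski pair distinguished by the Alexander polynomial. We also give a conic-line arrangement with roots of order $13$, and a conic arrangement with roots of order $5$ which come from no pencil.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S=\C[x,y,z]$ be a homogeneous polynomial of degree $d$ without multiple factors, and let $C:f=0$ be the corresponding curve in $\PP^2$, with $r$ irreducible components. The group $\mu_d$ of $d$-th roots of unity acts by scalar multiplication on the Milnor fiber $F:f=1$ in $\C^3$. The characteristic polynomial $\Delta_C(t)$ of the generator $\exp(2\pi i/d)$ acting on $H^1(F,\C)$ is the {\it Alexander polynomial} of $C$. It has integer coefficients, and $1$ is a root of multiplicity $r-1$. We call it {\it trivial} if
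\begin{equation}
\Delta_C(t)=(t-1)^{r-1}.
\end{equation}

The {\it combinatorial type} of $C$ consists of the degrees of the irreducible components, the topological types of the singular points, and the distribution of the local branches among the components. It is equivalent to the weighted dual graph of the total transform of $C$ in the minimal embedded resolution, with the strict transforms marked, see \cite{ACT}. We say that {\it the Alexander polynomial is combinatorial in degree $d$} if any two reduced curves of degree $d$ with the same combinatorial type have the same Alexander polynomial.

The subject begins with two results of Zariski. An irreducible curve whose degree is a prime power has a trivial Alexander polynomial \cite{Z1}. On the other hand, the Alexander polynomial of a sextic with six cusps depends on whether the cusps lie on a conic \cite{Z2}. Two curves with the same combinatorial type and different embedded topology are now called a Zariski pair. Many such pairs, including infinite series, are distinguished by their Alexander polynomials, see for instance \cite{A,ACT,O1,O2,Sh}.

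Positive results have been obtained by restricting the components or the singularities. Papadima and Suciu \cite{PS} proved that $\Delta_C(t)$ is combinatorial for line arrangements with only double and triple points. Combinatorial bounds for general curves, and exact formulas for some curves coming from pencils, are given in \cite{CM,M}. Pencils are also the main source of non-trivial Alexander polynomials. In particular, Dimca, Pokora and Sticlaru \cite[Theorems 3.3 and 3.4]{DPS} showed that a pencil with a multiple member produces roots of high order, and used this to find conic-line arrangements with roots of order $7$ and $8$. In the opposite direction, Artal, Cogolludo and Libgober \cite{ACL,CL} gave conditions under which a root of $\Delta_C(t)$ comes from an orbifold pencil, and showed that this is not always the case.

In this note we decide, for every $d$, whether Zariski's phenomenon occurs in degree $d$. Theorem \ref{thmMAIN} says that {\it the Alexander polynomial is combinatorial in degree $d$ if and only if $d$ is prime or $d\leq 4$}.

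The positive part rests on a classification, which extends the first result of Zariski to all reduced curves of prime degree $p\geq 5$. By Theorem \ref{thmPRIME}, such a curve has a non-trivial Alexander polynomial if and only if, up to a constant,
\begin{equation}
\label{eqPRIME}
f=g\,h\prod_{i=1}^n(g^b-t_ih^a),
\end{equation}
where $n\geq 1$, the degrees $a=\deg g$ and $b=\deg h$ are coprime, and the general member of the pencil spanned by $g^b$ and $h^a$ is irreducible. In this case
$$\Delta_C(t)=(t-1)^{r-1}(1+t+\cdots+t^{p-1})^n.$$
This follows from Theorem \ref{thmPEN}, which describes all curves of degree $d$ prime to $6$ having a root of order $d$. For such roots it is a converse to the constructions in \cite{DPS}, provided that a second multiple member is allowed.

Our results do not settle the corresponding problems for line arrangements. Xie, Yu and Zheng \cite{XYZ} recently proved that all roots have order at most $5$ when the lines are not concurrent. Whether order $5$ occurs, and whether $\Delta_C(t)$ is combinatorial for all line arrangements, is not decided here.

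The note is organized as follows. In Section 2 we recall two ways to compute $\Delta_C(t)$ and prove a vanishing result for products of $1$-forms. In Section 3 we prove the structure theorem for roots of order $d$, and in Section 4 we apply it in prime degree. Section 5 contains the Zariski pairs. In Section 6 we discuss two conic-line arrangements. The first one is of the form \eqref{eqPRIME} with $p=13$. The second one shows that roots of order $p$ need not come from a pencil when the degree is $2p$.

\section{Some general facts on one-forms and Alexander polynomials}

We choose coordinates such that $z=0$ is not a component of $C$. The surface $V:w^d=f$ in $\PP^3$ is a compactification of $F$, with isolated singularities lying over those of $C$. Let $Y\to V$ be a $\mu_d$-equivariant resolution which is an isomorphism over the smooth part of $V$. For $0<j<d$ we set
$$W_j=\{\omega\in H^0(Y,\Omega^1_Y)\ |\ \la^*\omega=\la^j\omega \text{ for all }\la\in\mu_d\}.$$
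We write $\al_j=\exp(2\pi ij/d)$, and denote by $m(\al)$ the multiplicity of $\al$ as a root of $\Delta_C(t)$. For a divisor $k$ of $d$, let $Y_k$ be a smooth projective model of the surface $w^k=f(x,y,1)$, and let $q_k(C)=h^0(Y_k,\Omega^1)$. The following result is well known, see \cite{E,Li}.

\begin{prop}
\label{propW}
One has $m(\al_j)=\dim W_j+\dim W_{d-j}$ for $0<j<d$, and
$$2q_k(C)=\sum_{\al^k=1,\ \al\neq 1}m(\al).$$
\end{prop}
\proof
Consider the equivariant exact sequence
$$0\to H^1(Y,\C)\to H^1(F,\C)\to\bigoplus_Z\C[Z]\to H^2(Y,\C),$$
where $Z$ runs through the components of $Y\setminus F$. The components which are not exceptional over $V$ are fixed by $\mu_d$, and the classes of the exceptional ones are linearly independent. Hence $H^1(Y,\C)_\al=H^1(F,\C)_\al$ for $\al\neq1$, and the Hodge decomposition gives the first formula. The second one follows since $Y/\mu_d$ is rational and $Y_k$ is birational to $Y/\mu_{d/k}$.
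\endproof

We also need the formula of Esnault \cite{E}, see also \cite{A,LV}. Let $\pi:X\to\PP^2$ be an embedded resolution of $C$ and consider the multiplier ideals
$$\J_j=\pi_*\mathcal O_X\left(K_{X/\PP^2}-\left\lfloor \tfrac jd\,\pi^*C\right\rfloor\right),\qquad 0<j<d.$$
Each of them defines a finite subscheme $Z_j$ of $\PP^2$.

\begin{thm}
\label{thmE}
Let $s_j$ be the dimension of the cokernel of the evaluation map $S_{j-3}\to H^0(\mathcal O_{Z_j})$. Then $m(\al_j)=s_j+s_{d-j}$.
\end{thm}

The use of wedge products of eigenforms to find pencils on cyclic covers goes back to de Franchis, see \cite{CC}. The classical case is $j+j'=d$. We need the following larger range.

\begin{lem}
\label{lemWEDGE}
If $\omega\in W_j$, $\omega'\in W_{j'}$ and $j+j'\leq d+2$, then $\omega\wedge\omega'=0$.
\end{lem}
\proof
The map $F\times\C^*\to\{f\neq0\}$, $(P,\tau)\mapsto\tau P$, is an unramified $\mu_d$-cover, and the form $\tau^j\omega$ is invariant. It descends to a regular $1$-form $\eta$ on $\{f\neq0\}\subset\C^3$. This form is killed by contraction with the Euler vector field, and it is homogeneous of degree $j$ if $dx,dy,dz$ are given degree $1$. On the plane $z=1$ we have $\eta=w^j\omega$, where $w^d=u=f(x,y,1)$.

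Near a smooth point of $C$ in this plane, choose coordinates $(s,u)$. Then $(s,w)$ are coordinates on $Y$. The holomorphic form $w^j\omega$ is invariant and divisible by $w$, so
\begin{equation}
\label{eqLOC}
\eta=uA(s,u)\,ds+B(s,u)\,du
\end{equation}
with $A$ and $B$ holomorphic. Thus $\eta$ has no pole along $f=0$, and it is a polynomial form. The same holds for the form $\eta'$ attached to $\omega'$.

The $2$-form $\eta\wedge\eta'$ is killed by contraction with the Euler vector field. By the exactness of the Koszul complex,
$$\eta\wedge\eta'=G\cdot(x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy)$$
with $G\in S_{j+j'-3}$. Formula \eqref{eqLOC} shows that $f$ divides $G$. Since $j+j'-3<d$, we get $G=0$.
\endproof

We use two standard facts on a smooth projective surface, see \cite{BHPV}. By the theorem of Castelnuovo and de Franchis, two linearly independent holomorphic $1$-forms with zero wedge product are pulled back under a fibration with connected fibers onto a curve of genus at least $2$. Moreover, a holomorphic $1$-form which vanishes on the general fiber of a fibration with connected fibers is pulled back from the base.

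A pencil of plane curves is {\it primitive} if its general member is irreducible. The {\it multiplicity} of a member is the greatest common divisor of the multiplicities of its components, and the member is {\it multiple} if this number is not $1$. The next lemma is classical.

\begin{lem}
\label{lemMULT}
A primitive pencil has at most two multiple members, and their multiplicities are coprime.
\end{lem}
\proof
The complement of the base points is simply connected. Since the general fiber is connected, its fundamental group surjects onto the orbifold fundamental group of $\PP^1$, with the orbifold structure given by the multiplicities, see \cite{ACM}. This orbifold group is non-trivial if there are at least three orbifold points, or two whose orders are not coprime.
\endproof

\section{Pencils of curves and roots of maximal order}

Here is the structure theorem. Equations of curves are considered up to a non-zero constant.

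\begin{thm}
\label{thmPEN}
Let $C:f=0$ be a reduced curve whose degree $d>1$ is prime to $6$. A primitive $d$-th root of unity is a root of $\Delta_C(t)$ if and only if
\begin{equation}
\label{eqNF}
f=g^{\eps}h^{\eps'}\prod_{i=1}^n(g^b-t_ih^a),
\end{equation}
where the following conditions hold.
\begin{enumerate}
\item The polynomials $g$ and $h$ are homogeneous of coprime positive degrees $a$ and $b$ respectively, and $g^b$ and $h^a$ span a primitive pencil.
\item One has $n\geq1$, and $t_1,\ldots,t_n\in\C^*$ are distinct.
\item One has $\eps,\eps'\in\{0,1\}$, with $\eps=1$ if $b=1$, and $\eps'=1$ if $a=1$.
\end{enumerate}
In this case $m(\al)=n$ for every primitive $d$-th root of unity $\al$.
\end{thm}
\proof
All primitive $d$-th roots of unity have the same multiplicity, since $\Delta_C(t)\in\Z[t]$. The four integers $(d\pm1)/2$ and $(d\pm3)/2$ are prime to $d$. In Steps 1 to 3 we assume that the common multiplicity is positive.

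\medskip
\noindent{\it Step 1. Construction of the pencil.}
By Proposition \ref{propW} there are non-zero forms $\omega\in W_j$ and $\omega'\in W_{j'}$ with
$$j\in\left\{\frac{d-1}2,\frac{d+1}2\right\},\qquad j'\in\left\{\frac{d-3}2,\frac{d+3}2\right\}.$$
They are linearly independent, and $\omega\wedge\omega'=0$ by Lemma \ref{lemWEDGE}. Hence they are pulled back under a fibration $\psi:Y\to B$ with connected fibers and $g(B)\geq2$.

The group $\mu_d$ preserves the foliation $\omega=0$, so it acts on $B$. This action is faithful because $j$ is prime to $d$. The curve $B/\mu_d$ is dominated by a rational surface, so it is $\PP^1$, and $\psi$ induces a rational map $\PP^2\dashrightarrow\PP^1$. A general fiber of this map is the image of a single fiber of $\psi$. We have therefore obtained a primitive pencil, say of degree $e$.

Choose a coordinate $T$ on $\PP^1$ such that $B\to\PP^1$ is not branched at infinity. By Kummer theory, $\C(B)=\C(T)(v)$, where $\mu_d$ acts on $v$ by the same character as on $w$, and
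$$v^d=\prod_{i=1}^{\ell}(T-T_i)^{\la_i},\qquad 0<\la_i<d,\qquad \sum_i\la_i\equiv0\pmod d.$$
Here $\ell\geq3$, since $g(B)>0$. Let $D_i$ be the member of the pencil over $T_i$. The function $w/v$ is invariant, so it lies in $\C(x,y)$. Taking its $d$-th power gives the congruence of divisors on $\PP^2$
\begin{equation}
\label{eqCONG}
C\equiv\sum_{i=1}^{\ell}\la_iD_i\pmod d.
\end{equation}

In particular every component of $C$ lies in some $D_i$. Let $o_i\geq5$ be the order of $\la_i$ in $\Z/d\Z$. By \eqref{eqCONG} we can write
$$D_i=A_i+o_iH_i,$$
where $A_i$ and $H_i$ are effective, $A_i$ is supported on $C$, and $H_i$ has no component in $C$. Each multiplicity $\mu$ occurring in $A_i$ satisfies $\la_i\mu\equiv1\pmod d$. Hence $o_i=d$ if $A_i\neq0$. We denote by $c_i$ the degree of the reduced curve underlying $A_i$, so that $\sum c_i=d$.

\medskip
\noindent{\it Step 2. If $A_i\neq0$, then $D_i$ is a multiple of a reduced curve contained in $C$.}
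On a general line the pencil defines a map of degree $e$ to $\PP^1$. The points $T_i$ have altogether at most $d+\sum\deg H_i$ preimages, so the Riemann--Hurwitz formula gives
\begin{equation}
\label{eqRH1}
(\ell-2)e\leq d-2+\sum_i\deg H_i.
\end{equation}
Now $\deg H_i=(e-\deg A_i)/o_i$ and $\sum\deg A_i\geq d$. Therefore
\begin{equation}
\label{eqRH2}
e\left(\ell-2-\sum_i\frac1{o_i}\right)\leq d-3.
\end{equation}

Call $D_i$ {\it heavy} if $A_i\neq0$ and some component of $D_i$ has multiplicity at least $d$. If $A_i\neq0$ and $D_i$ is not heavy, then $H_i=0$ and the multiplicities in $A_i$, being congruent modulo $d$, are equal. So we must show that no $D_i$ is heavy.

Since no multiplicity in $A_i$ equals $d$, a heavy member satisfies
\begin{equation}
\label{eqHEAVY}
1\leq c_i\leq e-d.
\end{equation}
If all $o_i$ equal $d$, then the factor of $e$ in \eqref{eqRH2} is at least $1-3/d$, so $e\leq d$. If $\ell\geq4$, then this factor is at least $6/5$, so $e<d$. In both cases there is no heavy member. This completes Step 2 when $d$ is prime.

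We are left with $\ell=3$ and, say, $o_1<d$. Then $A_1=0$ and $d\geq25$. Suppose that there is a heavy member.

Assume first that another $A_i$ vanishes, say $A_2=0$. Then $c_3=d$, and \eqref{eqHEAVY} gives $e\geq2d$. But $o_1$ and $o_2$ are coprime by Lemma \ref{lemMULT}, so the factor in \eqref{eqRH2} is at least $1-\frac15-\frac17-\frac1{25}>\frac12$. This is a contradiction.

Assume now that $A_2$ and $A_3$ are non-zero and that $D_2$ is heavy. The factor in \eqref{eqRH2} is at least $1-\frac15-\frac2{25}>\frac12$. Hence $e<2d$, and $H_2$ and $H_3$ have degree at most $1$. Then \eqref{eqRH1} gives $e\leq d+e/5$, that is, $e\leq5d/4$. By \eqref{eqHEAVY} we get $c_2\leq d/4$, so $c_3\geq3d/4$ and $D_3$ is not heavy. Thus $e=\mu c_3$ for an integer $\mu$, and $\mu\geq2$ because $c_3<d<e$. This gives $e\geq3d/2$, again a contradiction.

\medskip
\noindent{\it Step 3. The equation of $C$.}
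By Lemma \ref{lemMULT} we may renumber the members so that $D_3,\ldots,D_\ell$ are not multiple. For $i\geq3$ we then have $A_i\neq0$. By Step 2 these $n=\ell-2$ members are reduced and contained in $C$, and they have $\la_i=1$.

Let $b$ and $a$ be the multiplicities of $D_1$ and $D_2$, which are coprime. Write $D_1:g^b=0$ and $D_2:h^a=0$. Set $\eps=1$ if $A_1\neq0$ and $\eps=0$ otherwise, and define $\eps'$ similarly using $A_2$. Step 2 gives \eqref{eqNF}, together with conditions (2) and (3).

We have $\deg g=ac$ and $\deg h=bc$ for some integer $c$, and so $d=c(\eps a+\eps'b+nab)$. On the other hand, modulo $d$ we have
$$\la_1b\equiv\eps,\qquad \la_2a\equiv\eps',\qquad \la_1+\la_2+n\equiv0.$$
Multiplying the last congruence by $ab$ shows that $d$ divides $\eps a+\eps'b+nab$. Hence $c=1$, which is condition (1).

\medskip
\noindent{\it Step 4. The converse and the multiplicity.}
Assume that $f$ is given by \eqref{eqNF} and that (1)--(3) hold. Then $f=\phi(g,h)$, where
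$$\phi(u,v)=u^{\eps}v^{\eps'}\prod_{i=1}^n(u^b-t_iv^a)$$
is reduced and weighted homogeneous of degree $d$ for the weights $(a,b)$. Its Milnor fiber $\phi=1$ is a smooth connected curve, with one puncture for each branch of $\phi=0$. Let $M$ be its smooth completion. The group $\mu_d$ acts faithfully on $M$ by $(u,v)\mapsto(\la^au,\la^bv)$, and the quotient is $\PP^1$ with coordinate $u^b/v^a$.

The cover $M\to\PP^1$ is totally ramified over each $t_i$. Over $0$ it is totally ramified if $\eps=1$, and has ramification index $b>1$ if $\eps=0$. In the same way it is ramified over $\infty$, and there are no other branch points. Hence $\dim H^1(M,\C)_\al=(n+2)-2=n$ for each primitive $d$-th root $\al$.

Since $g(M)>0$, the pair $(g,h)$ defines an equivariant morphism $Y\to M$. Its general fiber is birational to a general member of the pencil, so it is connected. Pulling back from $M$, we find a non-zero $\omega'\in W_{j'}$ with $j'=(d-3)/2$ or $j'=(d+3)/2$. By Lemma \ref{lemWEDGE}, every form in $W_{(d-1)/2}$ or $W_{(d+1)/2}$ has zero wedge product with $\omega'$. It therefore vanishes on the general fiber and comes from $M$. Proposition \ref{propW} now gives $m(\al_{(d+1)/2})=n$.
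\endproof

\begin{rk}
For $a=1<b$ the pencil in Theorem \ref{thmPEN} is a Halphen pencil of index $b$ in the sense of \cite{DPS}. The cases $\eps=0$ and $\eps=1$ are then instances of \cite[Theorem 3.3]{DPS} and \cite[Theorem 3.4]{DPS}, and the lower bounds given there are equalities for roots of order $d$. Some restriction on $d$ is necessary: the sextic with nine cusps is irreducible, but its Alexander polynomial is $(t^2-t+1)^3$.
\end{rk}

\section{Curves of prime degree}

In prime degree every root $\al\neq1$ is primitive, so the previous section determines the whole polynomial.

\begin{thm}
\label{thmPRIME}
Let $C:f=0$ be a reduced curve of prime degree $p\geq5$ with $r$ irreducible components. Then $\Delta_C(t)$ is non-trivial if and only if
$$f=g\,h\prod_{i=1}^n(g^b-t_ih^a),$$
with conditions (1) and (2) of Theorem \ref{thmPEN}. In this case $p=a+b+nab$ and
$$\Delta_C(t)=(t-1)^{r-1}(1+t+\cdots+t^{p-1})^n.$$
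\end{thm}
\proof
If $\eps=0$ in \eqref{eqNF}, then $p=b(\eps'+na)$, and both factors exceed $1$ by condition (3). Hence $\eps=1$, and similarly $\eps'=1$. The rest is Theorem \ref{thmPEN}.
\endproof

Thus in prime degree all the special members of the pencil are supported on $C$, and so they can be recognized from the combinatorial type. For the principle that three members of a pencil are detected by intersection numbers, see \cite{CMB,FY,T}. We include the argument in the form we need.

\begin{thm}
\label{thmCOMB}
The Alexander polynomial is combinatorial in degree $d$ if $d$ is prime or $d\leq4$.
\end{thm}
\proof
Suppose first that $d\leq4$. Then $j-3\leq0$ in Theorem \ref{thmE}, so $s_j$ depends only on the length of $Z_j$. By local vanishing and the Riemann--Roch theorem on $X$, this length is determined by the resolution graph.

Now let $d\geq5$ be prime, and let $C$ and $C'$ have the same combinatorial type. If both polynomials are trivial, there is nothing to prove. So assume that $C$ is as in Theorem \ref{thmPRIME}. Let $X$ and $X'$ be the minimal embedded resolutions of $C$ and $C'$.

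Pull the pencil back to $X$ and remove its fixed part. The $n+2\geq3$ members which make up $C$ give divisors $G_1,\ldots,G_{n+2}$. They are supported on the total transform of $C$, and no two have a common component. A base point would lie on three components of this normal crossing divisor, which is impossible. Hence the $G_i$ are fibers of a morphism $X\to\PP^1$ with connected fibers. In particular they are connected, disjoint and linearly equivalent. One of them has a component of multiplicity $1$, since $n\geq1$.

Let $G'_1,\ldots,G'_{n+2}$ be the corresponding divisors on $X'$. They are connected and disjoint. They are numerically equivalent, because the components of the total transform span ${\rm Pic}(X')\otimes\Q$. As $X'$ is rational, they are linearly equivalent.

Thus $G'_1$ and $G'_2$ span a pencil without base points. Let $\rho:X'\to\PP^1$ be the fibration given by its Stein factorization. Each $G'_i$ is connected, has self-intersection zero, and lies in a fiber of $\rho$. By Zariski's lemma it is a rational multiple of this fiber. The factor is the same for all $i$, by linear equivalence. It is an integer because $G'_1$ is a sum of fibers of $\rho$, and it equals $1$ because there is a component of multiplicity $1$.

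It follows that the images of the $G'_i$ in $\PP^2$ are members of a primitive pencil. So $C'$ has an equation as in Theorem \ref{thmPRIME}, with the same $a$, $b$ and $n$, and $\Delta_{C'}(t)=\Delta_C(t)$.
\endproof

\section{Zariski pairs in composite degrees}

Let $A,B\in\C[x]$ be coprime polynomials of the same degree $N$, such that $A-B$ has $N$ distinct roots. Let $L\in\C[x]$ be a divisor of $AB$ without multiple roots, and let $\nu\geq2$. We consider the projective closure $C$ of the curve
\begin{equation}
\label{eqFAM}
L(x)\big(A(x)y^\nu-B(x)(y-1)^\nu\big)=0.
\end{equation}
It is reduced of degree $d=\deg L+N+\nu$, and consists of $\deg L$ vertical lines and a curve $\Gamma$.

The points of $C$ at infinity are $(0:1:0)$ and $(1:0:0)$. They are ordinary points of multiplicities $\deg L+N$ and $\nu$. If $\xi=y/(y-1)$, then $\Gamma$ is given by $\xi^\nu=B/A$. So the affine singular points of $C$ lie over the roots of $AB$. Over a root of multiplicity $\mu$ there is one affine point of $\Gamma$, and $C$ has there the local equation
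\begin{equation}
\label{eqSING}
u(v^\nu-u^\mu)=0\qquad\text{or}\qquad v^\nu-u^\mu=0,
\end{equation}
according to whether $L$ vanishes at this root or not. These local equations do not distinguish the roots of $A$ from those of $B$. The next result shows that the Alexander polynomial can.

\begin{prop}
\label{propQ}
Let $k$ be a common divisor of $\nu$ and $d$. Then $q_k(C)$ is the number of pairs
$$(\sigma,\theta)\in\tfrac1\nu\Z\times\tfrac1k\Z,\qquad 0<\sigma<\theta<1,$$
such that $A^{\sigma}B^{\theta-\sigma}L^{\theta}$ has an integer exponent at every root of $AB$.
\end{prop}
\proof
Since $k$ divides $\nu$, the surface $Y_k$ is birational to $w^k=L(A\xi^\nu-B)$. Let $D$ be the smooth projective curve with function field $\C(x)(\rho,\tau)$, where $\rho^\nu=B/A$ and $\tau^k=LB$. Let $G$ be its Galois group over $\C(x)$. The functions $s=\xi/\rho$ and $v=w/\tau$ satisfy
$$v^k=s^\nu-1.$$
If $E$ is the smooth projective curve defined by this equation, then $Y_k$ is birational to $(D\times E)/G$ for the diagonal action. Since $D/G=\PP^1$, we get $q_k(C)=\dim H^0(E,\Omega^1)^G$.

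The forms $s^{i-1}ds/v^j$ with $0<i/\nu<j/k<1$ are a basis of $H^0(E,\Omega^1)$ consisting of eigenvectors for $G$. Such a form is invariant if and only if $\rho^{-i}\tau^j\in\C(x)$. This is the stated condition for $\sigma=i/\nu$ and $\theta=j/k$.
\endproof

\begin{prop}
\label{propLARGE}
The Alexander polynomial is not combinatorial in degree $d$ in the following cases.
\begin{enumerate}
\item $d=k(\beta+1)$ with $k\geq4$ and $\beta\geq2$.
\item $d=4\beta+6$ with $\beta\geq2$.
\end{enumerate}
\end{prop}
\proof
In both cases we choose polynomials $P_1,\ldots,P_\beta,Q_1,\ldots,Q_\beta$ in $\C[x]$ whose product has no multiple root, and a general constant $c$.

(1) Write $k=2\mu+\delta$ with $\delta\in\{0,1\}$. Take $\nu=k$, $\deg P_i=\mu$, $\deg Q_i=1$ and $L=\prod P_iQ_i^{\delta}$. Let $C$ and $C'$ be the curves \eqref{eqFAM} given respectively by
$$A=c\prod_{i\geq1}P_i,\quad B=\prod_{i\geq1}Q_i^\mu\qquad\text{and}\qquad
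A'=c\,Q_1^\mu\prod_{i\geq2}P_i,\quad B'=P_1\prod_{i\geq2}Q_i^\mu.$$
They have degree $k(\beta+1)$. Both $\Gamma$ and $\Gamma'$ are irreducible, because $B/A$ and $B'/A'$ have a simple pole. By \eqref{eqSING}, the curves $C$ and $C'$ have the same combinatorial type.

We apply Proposition \ref{propQ}. For $C$, the roots of the $P_i$ impose $\sigma=1-\theta$. The exponent at the root of $Q_i$ is then $k\theta-\mu$, an integer. So all $\theta\in\frac1k\Z$ with $\frac12<\theta<1$ are allowed, and
$$q_k(C)=\left\lfloor\frac{k-1}2\right\rfloor.$$
For $C'$, the roots of $P_2$ impose $\sigma=1-\theta$, and those of $P_1$ impose $2\theta-\sigma\in\Z$. This forces $\theta=2/3$. Hence $q_k(C')=0$ if $3\nmid k$, and $q_k(C')\leq1$ if $3\mid k$. For every $k\geq4$ we get $q_k(C')<q_k(C)$. By Proposition \ref{propW} the Alexander polynomials differ.

(2) Take $\nu=6$, $k=2$, $\deg P_i=\deg Q_i=1$ and $L=\prod P_i$. Let $C$ and $C'$ be given by
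$$A=c\prod_{i\geq1}P_i^3,\quad B=\prod_{i\geq1}Q_i^3\qquad\text{and}\qquad
A'=c\,Q_1^3\prod_{i\geq2}P_i^3,\quad B'=P_1^3\prod_{i\geq2}Q_i^3.$$
They have degree $4\beta+6$. Both $\Gamma$ and $\Gamma'$ have three irreducible components. Each component has one branch at every point \eqref{eqSING}, $\beta$ branches at $(0:1:0)$, and two at $(1:0:0)$. So the combinatorial types agree.

Here $\theta=1/2$, and the root of $P_2$ forces $\sigma=1/6$ for both curves. This pair is allowed for $C$. It is not allowed for $C'$, where the exponent at the root of $Q_1$ is $1/2$. Hence $q_2(C)=1$ and $q_2(C')=0$.
\endproof

Four small degrees remain. Examples in degrees $6$ and $10$ are known, see \cite{A,O2,Z2}. We treat the four cases together, using torsion classes on a smooth curve. This is an established source of Zariski pairs, see \cite{A,ABST,NT}.

\begin{prop}
\label{propSMALL}
The Alexander polynomial is not combinatorial in degrees $6$, $8$, $9$ and $10$.
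\end{prop}
\proof
Let $\Gamma$ be a smooth plane curve with hyperplane class $H$, let $\eta$ be a torsion class on it, let $D$ be a reduced effective divisor on $\Gamma$, and let $\Lambda$ be a general line. We choose these data as follows.
$$\begin{array}{c|c|c|c|c|c}
d&\deg\Gamma&\eta&\text{class of }D&\text{base divisor}&C\\ \hline
6&3&3\eta=0&H+\eta&3D&\text{two members}\\
8&4&2\eta=0&2H+\eta&2D&\text{two members}\\
9&3&3\eta=0&H+\eta&3D&\text{three members}\\
10&3&2\eta=0&H+\eta&2D+\Lambda|_\Gamma&\text{three members and }\Lambda
\end{array}$$
The class of $D$ is very ample, so $D$ exists. In each row the base divisor is cut out on $\Gamma$ by a curve of degree $\deg\Gamma$, and thus defines a pencil containing $\Gamma$. The members used to form $C$ are $\Gamma$ and general, hence smooth, members.

The singular points of $C$ are the base points. At each of them $C$ has $b$ smooth branches with pairwise intersection multiplicity $c$, where $c$ is the coefficient of the point in the base divisor. So the combinatorial type does not depend on $\eta$.

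Choose local coordinates $(u,v)$ at such a point, with $\Gamma:u=0$. The resolution consists of $c$ blow-ups along $\Gamma$. The $i$-th exceptional curve has multiplicity $ib$ in $\pi^*C$ and multiplicity $i$ in $K_{X/\PP^2}$. Put $\kappa=jb/d-1$. Then $\J_j$ is trivial at the point if $\kappa<0$, and equals $(u,v^{\lfloor c\kappa\rfloor})$ if $0\leq\kappa\leq1$. This gives
$$\begin{array}{lll}
d=6:&Z_4=D,&Z_2=\emptyset,\\
d=8:&Z_6=D,&Z_2=\emptyset,\\
d=9:&Z_4=D,&Z_5=2D,\\
d=10:&Z_5=D+\Lambda|_\Gamma.&
\end{array}$$
If $Z_j\subset\Gamma$ and $j>\deg\Gamma$, then $s_j=h^1(\Gamma,(j-3)H-Z_j)$. By Theorem \ref{thmE} and Serre duality, in the four cases we obtain respectively
$$m(\al_4)=h^0(\eta),\quad m(\al_6)=h^0(\eta),\quad m(\al_4)=h^0(\eta)+h^0(2\eta),\quad m(\al_5)=2h^0(\eta).$$
Each of these numbers is positive for $\eta=0$ and vanishes for $\eta\neq0$.
\endproof

\begin{thm}
\label{thmMAIN}
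The Alexander polynomial is combinatorial in degree $d$ if and only if $d$ is prime or $d\leq4$.
\end{thm}
\proof
One implication is Theorem \ref{thmCOMB}. For the other, let $d>4$ be composite. If $d=km$ with $k\geq4$ and $m\geq3$, we use Proposition \ref{propLARGE} (1). Otherwise $d=8$, $d=9$, or $d=2p$ with $p$ an odd prime. The degrees $2p$ with $p\geq7$ are covered by Proposition \ref{propLARGE} (2), and the others by Proposition \ref{propSMALL}.
\endproof

\section{Two conic-line arrangements}

Pencils of conics containing a double line give roots of arbitrarily large order, see \cite[Section 4]{DPS}. Outside such pencils, the largest orders found in \cite{DPS} are $7$ and $8$. The equation \eqref{eqPRIME} leads to a larger one.

\begin{prop}
Let $q_1=xy$, $q_2=-x(x+y)$ and $q_3=-y(x+y)$. The arrangement of one line and six smooth conics
$$C:z(q_1^2-z^4)(q_2^2-z^4)(q_3^2-z^4)=0,$$
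whose conics do not lie in one pencil, has the Alexander polynomial
$$\Delta_C(t)=(t-1)^5(t^{13}-1).$$
\end{prop}
\proof
Put $h_\pm=\prod_i(q_i\pm z^2)$. Since $q_1q_2+q_2q_3+q_3q_1=0$, we have $h_+-h_-=2z^6$. So $C$ has the form \eqref{eqPRIME} with $g=z$, $h=h_-$, $a=1$, $b=6$ and $n=1$.

The affine curve $h_-(x,y,1)=0$ is reduced, and it is connected since any two of its conics meet in $\C^2$. Hence $h_-(x,y,1)$ is not a composite polynomial, and the pencil is primitive. We conclude by Theorem \ref{thmPRIME}, with $r=7$.
\endproof

Our last example shows that Theorem \ref{thmPEN} does not extend to roots of order $d/2$, even for arrangements of smooth conics. A curve whose cyclic cover is birational to a simple abelian surface was constructed in \cite{ACL}.

Let $\zeta=\exp(2\pi i/5)$. For $i\in\Z/5\Z$ put $v_i=(\zeta^i,\zeta^{2i})\in\PP^1\times\PP^1$, and let $\Gamma_i$ be the smooth curve of bidegree $(1,1)$ through $v_{i-1}$, $v_i$ and $v_{i+1}$. Projecting the quadric $\PP^1\times\PP^1$ from a general point on it turns the $\Gamma_i$ into smooth conics.

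\begin{prop}
The union $C$ of these conics has degree $10$ and
$$\Delta_C(t)=(t-1)^3(t^5-1).$$
The Albanese image of the cover $Y_5$ is a surface, so the roots of order $5$ are not produced by any pencil.
\end{prop}
\proof
The map $(x,y)\mapsto(\zeta x,\zeta^2y)$ permutes the $\Gamma_i$ cyclically. It preserves no smooth curve of bidegree $(1,1)$, because $1,x,y,xy$ have distinct characters. So the five curves are distinct. The involution $(x,y)\mapsto(1/x,1/y)$ acts by $-1$ on the tangent space at $v_0$ and exchanges $\Gamma_1$ and $\Gamma_{-1}$. Hence $\Gamma_{i-1}$ and $\Gamma_{i+1}$ are tangent at $v_i$, while $\Gamma_i$ and $\Gamma_{i+1}$ meet transversally at $v_i$ and $v_{i+1}$. This accounts for all intersections. Thus $C$ has five singular points of type $D_6$, and two ordinary quintuple points created by the projection.

All roots of the local Alexander polynomials are fifth roots of unity, so the same holds for $\Delta_C(t)$ by the divisibility theorem \cite{Li}. The scheme $Z_4$ consists of the two quintuple points, so $s_4=0$. The scheme $Z_6$ consists of the five points $D_6$ and the first infinitesimal neighborhoods of the quintuple points, and has length $11$. A cubic containing $Z_6$ would give a curve of bidegree $(1,1)$ through all the $v_i$. Such a curve would contain every $\Gamma_i$, which is impossible. So $s_6=1$, and Theorem \ref{thmE} gives the formula for $\Delta_C(t)$.

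Suppose that the Albanese image of $Y_5$ is a curve. Then there is an equivariant fibration $Y_5\to B$ with $g(B)>0$. Let $X$ be the embedded resolution of $\bigcup\Gamma_i$ obtained by two blow-ups over each $v_i$, and let $E_i$ be the strict transform of the first exceptional curve. The normalization of $X$ in $\C(Y_5)$ has only cyclic quotient singularities. Hence the fibration is a morphism on it, and descends to a morphism $X\to\PP^1$. The curves $\Gamma_i$ and $E_i$ are rational and totally ramified in the cover, so they lie in fibers.

Let $(a,b)$ be the bidegree of the image in the quadric of a general fiber $\Phi$. Since $\Phi\cdot E_i=0$, it has the same multiplicity $m_i$ at the two points blown up over $v_i$. The relations $\Phi\cdot\Gamma_i=0$ and $\Phi^2=0$ read
$$a+b=m_i+2m_{i-1}+2m_{i+1},\qquad ab=\sum_im_i^2.$$
The circulant matrix of the first system has eigenvalues $5$ and $\pm\sqrt5$, so all $m_i$ are equal to some $m$. Then $(a-b)^2=25m^2-20m^2=5m^2$. This forces $m=0$ and $a=b=0$, a contradiction.
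\endproof

\end{document}
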